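\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\Lb{\underline{L}}
\def\Sp{\mathbb S^{n-1}}
\def\D{\mathcal D}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[The RME with short pulses of critical amplitude]{Global existence for the relativistic membrane equation with short pulses up to the critical amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relativistic membrane equation in $\mathbb R^{1+(1+n)}$ with outgoing short pulse data of width $\delta$, without symmetry. Wang and Wei proved global existence for $n=2,3$ and amplitude $O(\delta)$. We prove it for every $n\ge2$ and amplitude $\varepsilon_0\delta^{1/2}$, and we show that the exponent $1/2$ is optimal. For amplitude $M\delta^{1/2}$ with arbitrary $M$, an explicit linear system in two variables decides whether the solutions are global and uniformly hyperbolic. The same system gives the radiation field, and the limit of the lifespan when it degenerates transversally. The global solutions obtained in this way have slopes of order $\delta^{-1/2}$ and arbitrarily large energy. Well above the critical amplitude, uniformly hyperbolic outgoing pulses break down in finite time, whatever their shape.
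\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the relativistic membrane equation (RME) in $n\ge2$ space dimensions,
\begin{equation}\label{RME}
\p_t\frac{\p_t\phi}{\sqrt{1+Q}}-\sum_{i=1}^n\p_i\frac{\p_i\phi}{\sqrt{1+Q}}=0,\qquad Q=|\nabla\phi|^2-(\p_t\phi)^2 .
\end{equation}
It says that the graph $z=\phi(t,x)$ has zero mean curvature in Minkowski space. The graph is timelike, and \eqref{RME} is hyperbolic, when $1+Q>0$. By a solution we always mean a smooth function with this property.

Small localized data give global solutions, as shown by Brendle \cite{Br} for $n\ge3$ and by Lindblad \cite{Li} in all dimensions. Abbrescia and Wong \cite{AW} constructed global solutions near large plane waves, which have infinite energy. Large solutions may also become singular. See \cite{NT} for closed strings and \cite{Wo,CL} for membranes with symmetry.

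Short pulses form a class of large localized data. They were introduced for the Einstein equations by Christodoulou \cite{C3}, see also Klainerman and Rodnianski \cite{KR}. For semilinear wave equations with null forms, Wang and Yu \cite{WY} and Miao, Pei and Yu \cite{MPY} obtained global solutions from pulses of width $\delta$ and amplitude $\delta^{1/2}$. At this amplitude the energy does not tend to zero with $\delta$. The global results for quasilinear wave equations require smaller amplitudes. Wang and Wei \cite{WW} proved global existence for \eqref{RME} with $n=2,3$ and amplitude $O(\delta)$, so that the slope is bounded and the energy is $O(\delta)$. Ding, Xin and Yin \cite{DXY1,DXY2,DXY3} treated Chaplygin gases and general equations with null conditions. They need fewer outgoing constraints, but the slope is small. For example, \cite{DXY3} covers \eqref{RME} with $n=2$ and amplitude $\delta^\kappa$, $4/3<\kappa<2$. They determined the critical exponent for equations that violate a higher order null condition \cite{DXY4}, which the RME does not. As far as we know, $\delta$ is the largest amplitude reached for the RME.

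We show that the critical amplitude for the RME is $\delta^{1/2}$, and we describe the solutions below, at and above it.

\subsection{Main results}
Write $x=r\omega$ with $\omega\in\Sp$, and let $\Omega$ denote the rotation fields $x_i\p_j-x_j\p_i$, $i<j$. Put
\[
u=\tfrac12(t-r),\quad v=\tfrac12(t+r),\quad s=u/\delta,\quad L=\p_t+\p_r,\quad \Lb=\p_t-\p_r,
\]
and $m=(n-1)/2$, $k=4n+22$, $N=2k$. On $\{t=1\}$ the \emph{shell} is the set $1-2\delta\le r\le1$, that is, $0\le s\le1$.

A \emph{pulse of width $\delta$ and amplitude $A$} is a smooth Cauchy datum on $\{t=1\}$ which vanishes for $r\ge1$, has $1+Q>0$, and satisfies
\begin{subequations}\label{data}
\begin{align}
|\Omega^\beta L^i(\delta\Lb)^j\phi|&\le A&&\text{in the shell},&&|\beta|+i+j\le N,\label{data-a}\\
|\p_{t,x}^\beta\phi|&\le A&&\text{for }r\le1-2\delta,&&|\beta|\le N.\label{data-b}
\end{align}
\end{subequations}
Higher time derivatives are computed from \eqref{RME}. The data of \cite{WW} are pulses of amplitude $C\delta$ which are supported in the shell. We write $[1,T_\delta)$ for the maximal interval of existence.

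\begin{theorem}\label{T1}
Let $n\ge2$. There are $\varepsilon_0,\delta_0>0$, depending only on $n$, such that every pulse of width $\delta<\delta_0$ and amplitude $\varepsilon_0\delta^{1/2}$ has a global solution on $[1,\infty)\times\mathbb R^n$.

The exponent is optimal. There is $M$ such that, for every small $\delta$, some pulse of amplitude $M\delta^{1/2}$ supported in the shell has $T_\delta\le M$.
\end{theorem}

We next allow any constant in front of $\delta^{1/2}$. A \emph{critical family} is a sequence of pulses of widths $\delta\to0$ and amplitudes $M\delta^{1/2}$, with $M$ fixed, such that on $\{t=1\}$
\[
1+Q\ge M^{-1},\qquad \delta^{-1/2}(\phi,L\phi)\to(f_0,f_1)(s,\omega)\quad\text{uniformly on }[0,1]\times\Sp .
\]
By \eqref{data-a}, the convergence always holds along a subsequence. We call $(f_0,f_1)$ the \emph{profile}. Rename its first variable $\alpha$ and set
\begin{equation}\label{lin-data}
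W_0=\sqrt{1-f_1\p_\alpha f_0},\qquad \xi=\frac{\p_\alpha f_0}{2\sqrt{W_0}},\qquad Y_0=\frac{1+W_0}{2\sqrt{W_0}},\qquad R_0=\frac{f_1}{1+W_0}.
\end{equation}
For $0\le\alpha\le1$ and $v\ge1$, with $\omega$ as a parameter, consider the linear system
\begin{equation}\label{lin}
\p_vY=-\frac mv\,\xi R,\qquad v^{n-1}\p_\alpha R+\xi^2\p_vR=-\frac mv\,\xi Y,
\end{equation}
with $(Y,R)=(Y_0,R_0)$ at $v=1$ and $R=0$ at $\alpha=0$. It has a unique continuous solution (Lemma \ref{L-lin}). Define
\[
v_*=\inf\{v:\ Y\le|\xi R|\text{ at some }(\alpha,v,\omega)\}\in(1,\infty].
\]
The profile is \emph{transversal} if $v_*<\infty$ and, at some point of $\{v=v_*\}$, one of the functions $Y\pm\xi R$ vanishes while its left $v$-derivative does not.

\begin{theorem}\label{T2}
Let $n\ge2$ and consider a critical family.
\begin{enumerate}
\item[(i)] If $v_*=\infty$, then $T_\delta=\infty$ for all small $\delta$, and
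\[
|\log(1+Q)|\le C,\qquad |\phi|\le C\delta^{1/2}(1+|u|)^{-m}(1+v)^{-m},
\]
with $C$ independent of $\delta$. The radiation fields $\lim_{v\to\infty}\delta^{-1/2}r^m\phi$ converge, locally uniformly in $(s,\omega)$, to the function $F$ given by
\[
F\Big(\int_0^\alpha Y_\infty^2\,d\alpha',\,\omega\Big)=2\int_0^\alpha\xi Y_\infty\,d\alpha',\qquad Y_\infty=\lim_{v\to\infty}Y .
\]
Here $\xi=0$ and $Y=1$ for $\alpha\notin[0,1]$.
\item[(ii)] If $v_*<\infty$, then $\liminf T_\delta\ge v_*$, and the supremum of $|\log(1+Q)|$ over $t<\min(T_\delta,v_*)$ tends to infinity as $\delta\to0$.
\item[(iii)] If the profile is transversal, then $T_\delta\to v_*$.
\end{enumerate}
\end{theorem}

Thus $v_*=\infty$ is necessary and sufficient for global existence with a uniform bound on $\log(1+Q)$. Well above the critical amplitude, the shape of the pulse no longer matters.

\begin{theorem}\label{T3}
For $n\ge2$ and $M\ge1$ there is $\Lambda$ with the following property. Let the data be smooth and supported in the shell, with $\phi=Af(s,\omega)$ and $L\phi=Ah(s,\omega)$ on $\{t=1\}$. Suppose that, in the variables $(s,\omega)$,
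\[
\|f\|_{C^N}+\|h\|_{C^N}+\|\log(1+Q)\|_{C^N}\le M,\qquad \max|f|\ge M^{-1}.
\]
If $\Lambda\delta^{1/2}\le A\le\Lambda^{-1}$, then $T_\delta\le\Lambda(A^2/\delta)^{1/(2n-1)}$.
\end{theorem}

For instance, the data $\phi=\delta^\kappa f$, $L\phi=0$ break down for small $\delta$ whenever $0<\kappa<1/2$ and $f\not\equiv0$.

\begin{remark}
The following facts about the data are proved in Appendix \ref{S-data}.
\begin{itemize}
\item (\emph{Existence}) Pulses of amplitude $C\delta^\kappa$ exist for every $\kappa>1/2$ and every leading shape. There are also critical families supported in the shell with $f_0\not\equiv0$. They have $\max|\nabla\phi|\sim\delta^{-1/2}$.
\item (\emph{Large energy}) The conserved energy of a critical family satisfies
\begin{equation}\label{energy}
\int_{\mathbb R^n}\Big(\frac{1+|\nabla\phi|^2}{\sqrt{1+Q}}-1\Big)dx\ \longrightarrow\ 2\int_{\Sp}\int_0^1\xi^2\,d\alpha\,d\omega .
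\end{equation}
This limit can be arbitrarily large while $v_*=\infty$.
\item (\emph{Transversality}) Among the smooth profiles constructed there for which $v_*<\infty$, the transversal ones are dense.
\end{itemize}
\end{remark}

\begin{remark}
Two questions remain open. If $v_*<\infty$ and the profile is not transversal, we prove that uniform hyperbolicity is lost, but not that $T_\delta<\infty$. Also, Theorems \ref{T1} and \ref{T2} keep the high order outgoing constraints of \cite{MPY,WW}, and we do not determine how many of them are needed. Note that breakdown always refers to \eqref{RME}, so it includes the case in which the membrane ceases to be a graph.
\end{remark}

\subsection{Comments on the proof}
As in \cite{MPY,WW}, we divide spacetime into a small data region I, a short pulse region II and a trivial region III. There are four steps.
\begin{itemize}
\item \textbf{Step 1.} We make the time interval compact by a conformal inversion. This is Christodoulou's method \cite{C1}, and Lindblad \cite{Li} showed that it applies to the RME in every dimension. In region II we then stretch $u$ by $\delta^{-1}$ and $\phi$ by $\delta^{-1/2}$. The resulting equation is regular at $\delta=0$, where it becomes a quasilinear equation in two variables. A change of coordinates turns that equation into \eqref{lin}, so no smallness is needed.
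\item \textbf{Step 2.} A transport equation shows that, behind the pulse, the unscaled derivatives of $\phi$ are $O(\delta^{1/2})$. The outgoing characteristics drift by a multiple of the width of the pulse. We therefore take region II wider than the shell.
\item \textbf{Step 3.} Region I is then a small data problem on a bounded set.
\item \textbf{Step 4.} For breakdown we use the equivalence, due to Bordemann and Hoppe \cite{BH}, between a membrane in light-cone coordinates and a Chaplygin gas.
\end{itemize}

Linearizations of hodograph type are classical for two-dimensional reductions of the RME, see \cite{Ho}. Expansions at unusually large amplitude for linearly degenerate fields appear in \cite{CGM}. In Step 4 we borrow Alinhac's good unknown \cite{Al}, Christodoulou's descent from a singular top order estimate \cite{C2}, and the use of an expanding background flow as a damping term \cite{Gr}.

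\subsection{Arrangement of the paper}
Section \ref{S-pre} contains the conformal equation, the energy inequality and the reduced equation. Steps 1, 2 and 3 occupy Sections \ref{S-II}, \ref{S-last} and \ref{S-I}. Section \ref{S-break} proves Theorem \ref{T2}(iii) and Theorem \ref{T3}. Appendix \ref{S-data} constructs the data, including those in the second half of Theorem \ref{T1}.

\section{Preliminaries}\label{S-pre}

\subsection{Notations}
A number $s_1\ge2$ will be chosen later, and we always assume $\delta s_1\le1/8$. For $T<T_\delta$ let
\[
{\rm I}_T=\{s\ge s_1,\ 1\le t\le T\},\qquad {\rm II}_T=\{0\le s\le s_1,\ 1\le t\le T\},\qquad {\rm III}=\{s\le0\}.
\]
We use two facts from the classical local theory \cite{Hor,Ma}. The solution vanishes in III. If $T_\delta<\infty$, then $\sum_{|\beta|\le2}|\p^\beta\phi|+(1+Q)^{-1}$ is unbounded on $[1,T_\delta)\times\mathbb R^n$.

\subsection{Conformal formulation of the RME}
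For $u\ge0$ put
\[
a=-\frac1{1+u},\qquad b=-\frac1{1+v},\qquad \varrho=ab,\qquad \hat t=a+b,\qquad \hat x=\varrho x .
\]
Then $(\hat t,\hat x)$ are smooth bounded coordinates and $|\hat x|=b-a$. The metric $-d\hat t^2+|d\hat x|^2$ is $\varrho^2$ times the Minkowski metric. Let $\langle\,,\rangle$ and $\hat\Box$ be its inner product and wave operator. Then $\langle d\varrho,d\varrho\rangle=-\varrho$ and $\Box(\varrho^m\psi)=\varrho^{m+2}\hat\Box\psi$. Write
\[
\phi=\varrho^m\psi,\qquad \vartheta=\varrho\,d\psi+m\psi\,d\varrho,\qquad P=\varrho\langle d\psi,d\psi\rangle+2m\psi\langle d\varrho,d\psi\rangle-m^2\psi^2 .
\]
We have $d\phi=\varrho^{m-1}\vartheta$ and $Q=\varrho^{n-1}\langle\vartheta,\vartheta\rangle=\varrho^nP$. Equation \eqref{RME} is $2(1+Q)\Box\phi=\p^\mu\phi\,\p_\mu Q$, and it becomes
\begin{equation}\label{conf}
2(1+Q)\hat\Box\psi=\varrho^{n-1}\big[\langle\vartheta,dP\rangle+nP\big(\langle d\varrho,d\psi\rangle-m\psi\big)\big].
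\end{equation}

In region I we use the unknown $w=\psi$, the measure $d\hat t\,d\hat x$, and the vector fields $\Gamma=D=(\p_{\hat t},\nabla_{\hat x})$.

In region II we use the unknown $w=\Psi:=\delta^{-1/2}\psi$, the measure $ds\,db\,d\omega$, and the vector fields
\[
\Gamma=(\p_s,\p_b,\Omega),\qquad D=(\p_s,\p_b,\delta^{1/2}\Omega).
\]
There $b-a\ge1/3$, and
\begin{equation}\label{scaled}
\begin{split}
\delta\langle df,dh\rangle&=-\frac{f_sh_b+f_bh_s}{2a^2}+\frac{\delta}{(b-a)^2}\sum\Omega f\,\Omega h=:\eta^{IJ}D_IfD_Jh,\\
\delta\hat\Box&=-a^{-2}\p_s\p_b+\frac m{b-a}(\delta\p_b-a^{-2}\p_s)+\frac\delta{(b-a)^2}\sum\Omega^2 .
\end{split}
\end{equation}
In region I let $\eta^{IJ}$ be the Minkowski matrix. We raise indices with $\eta^{IJ}$. In both regions \eqref{conf} then takes the form
\begin{equation}\label{form}
G^{IJ}D_ID_Jw=\frac{\mathcal F(w,Dw)}{1+Q},\qquad G^{IJ}=\eta^{IJ}-\frac{\varrho^{n-1}\vartheta^I\vartheta^J}{1+Q},
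\end{equation}
where $\vartheta_I=\varrho D_Iw+mwD_I\varrho$ and $Q=\varrho^{n-1}\vartheta^I\vartheta_I$. Here $\mathcal F$ is a polynomial without constant term. Its coefficients, as well as $\varrho$ and $\eta^{IJ}$, have all their $\Gamma$-derivatives bounded uniformly in $\delta$.

\subsection{Energy inequality}
Write $|f|_{l,E}=\sum_{|\beta|\le l}\sup_E|\Gamma^\beta f|$. Let $\D$ be ${\rm I}_T$ or ${\rm II}_T$. Its past boundary $\p^-\D$ lies in $\{t=1\}\cup\{s=s_1\}$ or in $\{t=1\}\cup\{s=0\}$, respectively.

\begin{lemma}\label{L-en}
Let $l\ge n+4$. If $|w|_{l,\D}\le K$ and $1+Q\ge K^{-1}$ in $\D$, then
\[
|w|_{2l-n-4,\D}\le C\,|w|_{2l-2,\p^-\D},
\]
where $C$ depends on $n,l,K,s_1$, but not on $\delta$ or $T$.
\end{lemma}

\begin{proof}
The matrix $G^{IJ}$ is the inverse of $\eta_{IJ}+\varrho^{n-1}\vartheta_I\vartheta_J$, and it stays in a compact set of Lorentzian matrices. Let $(\mathfrak t,\mathfrak e)=(\hat t,\p_{\hat t})$ in I and $(\mathfrak t,\mathfrak e)=(s+b,\p_b)$ in II. We have $G^{IJ}\le\eta^{IJ}$ as quadratic forms. Hence $D\mathfrak t$ is uniformly timelike for $G$, and $Dt$, $Du$ are causal and lie in the same half cone.

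For a function $f$ set
\[
J^I=\big(G^{IK}G^{JL}-\tfrac12G^{IJ}G^{KL}\big)D_Kf\,D_Lf\,D_J\mathfrak t .
\]
The dominant energy condition gives $J^ID_I\mathfrak t\ge C^{-1}|Df|^2$, $J^ID_It\ge0$ and $J^ID_Iu\ge0$. The fields $D_I$ are divergence free. The commutators $[D,D]$ and $[\Gamma,D]$ are combinations of the $D_I$ with bounded constant coefficients. In particular $|D_IJ^I|\le C(|Df|^2+|G^{IJ}D_ID_Jf|^2)$.

Integrate the divergence of $e^{-\lambda\mathfrak t}(J^ID_I+f^2\mathfrak e)$ over $\D$, and drop the nonnegative flux through the future boundary. This gives
\begin{multline}\label{weighted}
\lambda\int_\D e^{-\lambda\mathfrak t}(f^2+|Df|^2)\\
\le C\int_\D e^{-\lambda\mathfrak t}\big(f^2+|Df|^2+|G^{IJ}D_ID_Jf|^2\big)+C_\lambda|f|_{1,\p^-\D}^2 .
\end{multline}
Take $f=\Gamma^\beta w$ with $|\beta|\le2l-3$. Each $D_I$ is a bounded multiple of a field $\Gamma$. So by \eqref{form}, $G^{IJ}D_ID_Jf$ is a sum, with bounded coefficients, of nonempty products of factors $\Gamma^{\beta_i}w$ and $D\Gamma^{\beta_i}w$, where $|\beta_i|\le|\beta|$ and $\sum|\beta_i|\le2l-2$. At most one factor has $|\beta_i|\ge l$, and the others are bounded. Summing \eqref{weighted} over $\beta$ and fixing $\lambda$ large, we obtain
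\begin{equation}\label{L2}
\sum_{|\beta|\le2l-3}\|\Gamma^\beta w\|_{L^2(\D)}\le C|w|_{2l-2,\p^-\D}.
\end{equation}

We need a Sobolev inequality that is uniform in $T$. In I consider straight rays in past timelike directions. In II consider straight rays, in a chart, along which $s$ and $b$ decrease and $\omega$ varies slowly. From every point of $\D$, the rays in a fixed open cone of such directions stay in $\D$ until they reach $\p^-\D$. Apply Taylor's formula of order $n+1$ along each ray, and average over the directions. This yields
\[
|f|_{0,\D}\le C\sum_{|\beta|\le n+1}\|\Gamma^\beta f\|_{L^1(\D)}+C|f|_{n,\p^-\D}.
\]
Together with \eqref{L2}, this proves the lemma.
\end{proof}

\subsection{The reduced equation}
Put $\Phi=\delta^{-1/2}\phi$. In the variables $(s,v,\omega)$, with $r=v-\delta s$, equation \eqref{RME} reads
\[
\p_s\frac{r^{n-1}\Phi_v}{\sqrt{1+Q}}+\p_v\frac{r^{n-1}\Phi_s}{\sqrt{1+Q}}=2\delta r^{n-3}\dv_\omega\frac{\nabla_\omega\Phi}{\sqrt{1+Q}},\qquad Q=-\Phi_s\Phi_v+\frac\delta{r^2}|\nabla_\omega\Phi|^2 .
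\]
Setting $\delta=0$ gives the \emph{reduced equation}
\begin{equation}\label{red}
\p_s\frac{v^{n-1}\Phi_v}W+\p_v\frac{v^{n-1}\Phi_s}W=0,\qquad W=\sqrt{1-\Phi_s\Phi_v}>0 .
\end{equation}

\begin{lemma}\label{L-hod}
Let $\Phi\in C^3$ solve \eqref{red} for $s\le s_1$ and $1\le v<v_1$. Assume that $\Phi=0$ for $s\le0$ and $(\Phi,\Phi_v)=(f_0,f_1)$ at $v=1$. Then there is a $C^1$ solution of \eqref{lin-data}--\eqref{lin} such that $\Phi$ has the parametrization
\begin{equation}\label{param}
s=\int_0^\alpha(Y^2-\xi^2R^2)\,d\alpha',\qquad v^m\Phi=2\int_0^\alpha\xi(Y-\xi R)\,d\alpha',\qquad W=\frac{Y-\xi R}{Y+\xi R}.
\end{equation}
Conversely, let $(Y,R)$ be a smooth solution of \eqref{lin}, for a smooth $\xi(\alpha,\omega)$, with $R|_{\alpha=0}=0$ and $Y>|\xi R|$. Then \eqref{param} defines a solution of \eqref{red}, and
\begin{equation}\label{param2}
\p_vs|_\alpha=v^{2m}R^2,\qquad \p_v\Phi|_\alpha=2v^mR .
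\end{equation}
\end{lemma}

\begin{proof}
Let $p=\Phi_s/(1+W)$ and $q=\Phi_v/(1+W)$. Then $|pq|<1$ and
\begin{equation}\label{pq}
W=\frac{1-pq}{1+pq},\qquad \Phi_s=\frac{2p}{1+pq},\qquad \Phi_v=\frac{2q}{1+pq}.
\end{equation}
Put $e_+=\p_v+q^2\p_s$ and $e_-=\p_s+p^2\p_v$. The identity $\p_v\Phi_s=\p_s\Phi_v$ says that $e_+p=e_-q$. Equation \eqref{red} says that $e_+p+e_-q=-2mv^{-1}p(1-pq)$. Thus
\begin{equation}\label{riem}
e_+p=e_-q=-\frac mv\,p(1-pq).
\end{equation}

Let $s=S(\alpha,v)$ be the flow of $e_+$, with $S(\alpha,1)=\alpha$, and put $Y=(S_\alpha/(1-p^2q^2))^{1/2}$. In the coordinates $(\alpha,v)$ we have $e_+=\p_v$ and $e_-=Y^{-2}\p_\alpha+p^2\p_v$. Since $e_+\log S_\alpha=2qq_s$,
\[
\p_v\log Y=\frac{q\,(e_-q+pq\,e_+p)}{1-p^2q^2}=-\frac mv\,pq .
\]
With \eqref{riem}, this shows that $\xi:=v^mpY$ does not depend on $v$. Put $R=v^{-m}q$, so that $pq=\xi R/Y$. The last display and the equation for $e_-q$ are then \eqref{lin}. The values at $v=1$ are \eqref{lin-data}. Finally $S_\alpha=Y^2-\xi^2R^2$ and $v^m\Phi_sS_\alpha=2\xi(Y-\xi R)$, which gives \eqref{param}.

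Conversely, \eqref{lin} implies
\[
\p_v(Y^2-\xi^2R^2)=v^{2m}\p_\alpha(R^2),\qquad \p_v\big(v^{-m}\xi(Y-\xi R)\big)=v^m\p_\alpha R .
\]
This gives \eqref{param2}. It follows that $p=v^{-m}\xi/Y$ and $q=v^mR$ satisfy \eqref{pq} and \eqref{riem}, and hence \eqref{red} holds.
\end{proof}

System \eqref{lin} is regular at $v=\infty$. With $\sigma=-1/v\in[-1,0]$ and $H=v^nR$, it becomes
\begin{equation}\label{linH}
\p_\sigma Y=-m|\sigma|^{n-1}\xi H,\qquad (\p_\alpha+\xi^2|\sigma|^{n+1}\p_\sigma)H=n\xi^2|\sigma|^nH-m\xi Y .
\end{equation}
The initial line is characteristic where $\xi=0$. For a critical family, the second derivatives of $\Phi$ on $\{t=1\}$ converge along a subsequence, and the limits satisfy \eqref{riem}. Therefore $\p_\alpha R_0=0$ wherever $\xi=0$, and the next lemma applies to every profile.

\begin{lemma}\label{L-lin}
Let $\xi,Y_0,R_0$ be continuous, with $Y_0>|\xi R_0|$ and $R_0|_{\alpha=0}=0$. Suppose that $R_0$ is constant on each $\alpha$-interval on which $\xi$ vanishes. Then \eqref{linH}, integrated along its characteristics, has a unique solution, continuous on $[0,1]\times[-1,0]\times\Sp$. It depends continuously on $(Y_0,R_0)$ in the supremum norm. Moreover:
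\begin{enumerate}
\item[(a)] $Y\ge Y_0v^{-m}$ for $v\le v_*$. If $v_*=\infty$, then $\inf(Y-|\xi R|)>0$.
\item[(b)] For each $B$ there is $\varepsilon>0$ such that $v_*=\infty$ whenever
\[
|\xi|\le B,\qquad \Big|\int_0^\alpha\xi\,d\alpha'\Big|+|Y_0-1|+|R_0|\le\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along the second family of characteristics, $v^n/n-\int_0^\alpha\xi^2$ is constant. Follow such a curve backward to $\{v=1\}\cup\{\alpha=0\}$. Its endpoint is determined up to an interval on which $\xi=0$, and the integral equation for $H$ does not depend on the choice. Hence the integral operator preserves continuity. Along both vector fields in \eqref{linH}, $\alpha+\sigma$ increases at a rate at least one. Picard iteration and Gr\"onwall's inequality in $\alpha+\sigma$ give the first assertions.

For $v<v_*$ we have $\p_v\log Y=-mv^{-1}\xi R/Y\ge-m/v$, which gives $Y\ge Y_0v^{-m}$. Since $H$ is bounded, it follows that $|\xi R/Y|\le Cv^{m-n}$. So $\log Y$ is bounded if $v_*=\infty$, and (a) follows.

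For (b), write \eqref{linH} in terms of $Y-1$ and $H+m\int_0^\alpha\xi$. The data and the source terms are $O(\varepsilon)$. Thus $|Y-1|+|H|\le C(B)\varepsilon$.
\end{proof}

\section{The solution in the short pulse region II}\label{S-II}

In Sections \ref{S-II}--\ref{S-I} we fix a critical family and a number $T_1$ such that
\[
1<T_1<v_*\qquad\text{or}\qquad T_1=v_*=\infty .
\]
We extend $f_0$ and $f_1$ to $s\ge1$ as functions independent of $s$. By \eqref{data}, the rescaled data converge to $(f_0,f_1)$ on $[0,s_1]\times\Sp$. There is also $M'$, independent of $s_1$, such that
\begin{equation}\label{jets}
|\Psi|_{N,{\rm II}_1}+\sup_{{\rm II}_1}(1+Q)^{-1}\le M' .
\end{equation}
At $\delta=0$ the two unknowns are related by $\Psi=(1+v)^m\Phi$.

\begin{lemma}\label{L-red}
There is $K_0$, independent of $s_1$, with the following property. Let $\bar\Phi\in C^{k+3}$ be as in the first part of Lemma \ref{L-hod}, with $v_1\le T_1$. Suppose that the derivatives of $\bar\Psi=(1+v)^m\bar\Phi$ of order at most $k+3$ are bounded by $M'$ at $v=1$. Then
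\[
|\bar\Psi|_k+\sup W^{-2}\le K_0
\]
on its domain. The $C^k$ norm of $(Y,H)$ in $(\alpha,\sigma,\omega)$ has a bound that is also independent of $T_1$.
\end{lemma}

\begin{proof}
The functions $\xi,Y,H$ from Lemma \ref{L-hod} are $C^{k+1}$. Their derivatives of order at most $k$ are bounded at $v=1$ in terms of $M'$. Their domain contains the backward characteristics through each of its points, because $S$ is nondecreasing in $\alpha$ and $v$.

Differentiate \eqref{linH} up to $k$ times and integrate along the characteristics. Gr\"onwall's inequality in $\alpha+\sigma$ bounds $(Y,H)$ in $C^k$ for $\alpha\le1$. For $\alpha\ge1$ we have $\xi=0$, $Y=1$ and $\p_\alpha H=0$, so the same bound holds there.

By uniqueness, $(Y,R)$ is the solution that defines $v_*$. Compactness, or Lemma \ref{L-lin}(a) if $T_1=\infty$, gives a positive lower bound for $Y-|\xi R|$. The claim now follows from \eqref{param} and the inverse function theorem.
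\end{proof}

\begin{proposition}\label{P-II}
Let $K=1+\max(K_0,M')$. For every $s_1$ and all sufficiently small $\delta$,
\[
\mathcal N(T):=|\Psi|_{k,{\rm II}_T}+\sup_{{\rm II}_T}(1+Q)^{-1}<K\qquad\text{for }1\le T<\min(T_1,T_\delta).
\]
\end{proposition}

\begin{proof}
The function $\mathcal N$ is continuous and $\mathcal N(1)\le M'$. If the claim fails, there are $\delta\to0$ and $T=T(\delta)<\min(T_1,T_\delta)$ with $\mathcal N(T)=K$. Lemma \ref{L-en} and \eqref{jets} give
\begin{equation}\label{gain}
|\Psi|_{k+4,{\rm II}_T}\le C,
\end{equation}
uniformly in $\delta$. We may assume that $T(\delta)\to v_1\in[1,T_1]$. In the coordinates $(s,b,\omega)$, the domains ${\rm II}_T$ converge to $[0,s_1]\times[-\frac12,-\frac1{1+v_1}]\times\Sp$. By \eqref{gain}, the functions that occur in $\mathcal N$ are uniformly Lipschitz.

If $v_1=1$, this gives $K\le M'$, which is false. If $v_1>1$, a subsequence of $\Psi$ converges to a function $\bar\Psi$ which is $C^{k+3}$ up to the boundary. It satisfies the hypotheses of Lemma \ref{L-red}, with $W^2\ge1/K$. The uniform Lipschitz bounds give $K=|\bar\Psi|_k+\sup W^{-2}\le K_0$, which is false as well.
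\end{proof}

\section{Smallness on the last cone of region II}\label{S-last}

\begin{proposition}\label{P-last}
There is $C_K$, depending only on $K$ and $n$, such that the following holds for $s_1\ge1+C_K$. For small $\delta$ and $T<\min(T_1,T_\delta)$,
\[
|\p_{\hat t,\hat x}^\beta\psi|\le C\delta^{1/2}\quad\text{on }{\rm II}_T\cap\{s=s_1\},\qquad|\beta|\le2n+6,
\]
with $C$ independent of $\delta$ and $T$.
\end{proposition}

\begin{proof}
Insert \eqref{scaled} into \eqref{conf}. With $\vartheta_b=\varrho\Psi_b+ma\Psi$, we have $P=-a^{-2}\vartheta_b\Psi_s+O(\delta)$ and $\p_s\varrho=O(\delta)$. Collecting the terms that have a factor $\Psi_s$ or $\delta$, we find
\begin{equation}\label{transport}
(\p_b+B_0\p_s)\Psi_s=B_1\Psi_s+\delta B_2,\qquad B_0=\frac{\varrho^{n-1}\vartheta_b^2}{4a^2}.
\end{equation}
Each $B_\nu$ is a polynomial in $\Gamma^\beta\Psi$, $|\beta|\le2$, with coefficients smooth in $(\delta,\delta s,b)$. By Proposition \ref{P-II}, $0\le B_0\le C_K$.

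The set $E={\rm II}_T\cap\{s\ge1+C_K(1+b)\}$ contains ${\rm II}_T\cap\{s=s_1\}$. The backward integral curves of $\p_b+B_0\p_s$ stay in $E$ until they reach $\{t=1,\ s\ge1\}$. We claim that
\begin{equation}\label{wake}
|\p_s^j\Psi|_{k-2j,E}\le C\delta^j,\qquad 0\le j\le k/2 .
\end{equation}

The case $j=0$ is known. Suppose that \eqref{wake} holds up to some $j<k/2$. Then $|\p_s^iB_\nu|_{k-2j-2,E}\le C\delta^i$ for $i\le j$. Applying $\p_s^j$ to \eqref{transport} gives, for $f=\p_s^{j+1}\Psi$,
\begin{multline*}
(\p_b+B_0\p_s)f-(B_1-j\p_sB_0)f\\
=\delta\p_s^jB_2+\sum_{i=1}^j\binom ji\p_s^iB_1\,\p_s^{j+1-i}\Psi-\sum_{i=2}^j\binom ji\p_s^iB_0\,\p_s^{j+2-i}\Psi .
\end{multline*}
The right side is $O(\delta^{j+1})$ in the norm $|\cdot|_{k-2j-2,E}$. So the functions $\Gamma^\beta f$, $|\beta|\le k-2j-2$, solve a linear system of ordinary differential equations along the integral curves, with bounded coefficients and sources $O(\delta^{j+1})$. Their initial values are $O(\delta^{j+1})$ by \eqref{data-b}. This proves \eqref{wake}.

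Since $\p_a=a^{-2}\delta^{-1}\p_s$ and $k\ge2(2n+6)$, the proposition follows.
\end{proof}

The constant $K$ does not depend on $s_1$. We may therefore fix any $s_1\ge1+C_K$, and then take $\delta$ small.

\section{The solution in the small data region I}\label{S-I}

\begin{proposition}\label{P-I}
For small $\delta$ we have $T_\delta\ge T_1$, and $|\psi|_{n+4,{\rm I}_T}\le C\delta^{1/2}$ for $T<T_1$. As $\delta\to0$, $\Phi$ converges in $C^k_{\rm loc}$ on $\{1<v<T_1\}$ to the function $\bar\Phi$ given by \eqref{param}.
\end{proposition}

\begin{proof}
Choose $\varepsilon_1\le1$ so that $|\psi|_{n+4,{\rm I}_T}\le\varepsilon_1$ implies $|Q|\le1/2$ in ${\rm I}_T$. This bound holds at $T=1$. While it holds and $T<\min(T_1,T_\delta)$, Lemma \ref{L-en}, Proposition \ref{P-last} and \eqref{data-b} give
\[
|\psi|_{n+4,{\rm I}_T}\le C|\psi|_{2n+6,\p^-{\rm I}_T}\le C\delta^{1/2}\le\varepsilon_1/2 .
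\]
By continuity, this is true for all $T<\min(T_1,T_\delta)$. Proposition \ref{P-II} and the continuation criterion then give $T_\delta\ge T_1$.

Now \eqref{gain} holds for all $T<T_1$, and $s_1$ may be taken as large as we wish. Every limit point of $\Phi$ is given by \eqref{param}, by Lemmas \ref{L-hod} and \ref{L-lin}. So the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
If $v_*=\infty$, take $T_1=\infty$. Global existence and the two bounds follow from Propositions \ref{P-II} and \ref{P-I}, since $\phi=\varrho^m\psi$. We have $\delta^{-1/2}r^m\phi=(b-a)^m\Psi$, and $\Psi$ is uniformly Lipschitz in II up to $b=0$. Hence the radiation fields exist and converge to $\lim_{v\to\infty}v^m\bar\Phi$. As $R\to0$, \eqref{param} gives the formula for $F$.

If $v_*<\infty$, let $T_1\uparrow v_*$. This gives $\liminf T_\delta\ge v_*$. At some point of $\{v=v_*\}$ we have $Y=|\xi R|>0$, by Lemma \ref{L-lin}(a). By \eqref{param}, $|\log W|\to\infty$ on approaching this point. Since $1+Q\to W^2$ pointwise for $1<v<v_*$, (ii) follows.
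\end{proof}

\begin{proof}[Proof of global existence in Theorem \ref{T1}]
Fix $\varepsilon_0$ small. If no $\delta_0$ exists, there are pulses of amplitude $\varepsilon_0\delta^{1/2}$ with $\delta\to0$ and $T_\delta<\infty$. They have $|Q|\le C\varepsilon_0^2$ initially, so a subsequence is a critical family. Its profile satisfies $|\xi|+|Y_0-1|+|R_0|\le C\varepsilon_0$. By Lemma \ref{L-lin}(b), $v_*=\infty$. This contradicts Theorem \ref{T2}(i).
\end{proof}

\section{Nonlinear effect of large pulses: breakdown}\label{S-break}

\subsection{Light-cone coordinates}
For $A>0$, define coordinates on the ambient space by
\[
\tau=\frac{t+x_1}2,\qquad \zeta=\frac{t-x_1}{4A^2},\qquad X=(X^1,X')=\frac{(z,x')}{2A},\qquad x'=(x_2,\dots,x_n).
\]
The Minkowski metric is $4A^2(-2d\tau d\zeta+|dX|^2)$. Let $\mathcal O$ be the open part of the membrane on which $\p_t\phi\ne\p_1\phi$. There the membrane is locally a graph $\zeta=\zeta(\tau,X)$, and
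\begin{equation}\label{Vc}
V:=\nabla_X\zeta=\frac{(1,-\nabla_{x'}\phi)}{A(\p_t\phi-\p_1\phi)},\qquad c:=\sqrt{2\p_\tau\zeta+|V|^2}=\sqrt{1+Q}\,|V^1| .
\end{equation}
The area element is a constant multiple of $c\,d\tau\,dX$. So the RME is $\p_\tau(1/c)+\dv(V/c)=0$. As in \cite{BH}, we obtain the Chaplygin gas equations
\begin{equation}\label{gas}
(\p_\tau+V\cdot\nabla)V=c\nabla c,\qquad(\p_\tau+V\cdot\nabla)c=c\dv V .
\end{equation}
From here on $\nabla=\nabla_X$.

We use two consequences of \eqref{Vc}. First, \emph{$c>0$ and $V^1\ne0$ everywhere on $\mathcal O$}. Second, a subset of $\mathcal O\cap\{t\le T\}$, with $T<T_\delta$, on which $\tau,\zeta,X,V$ are bounded is relatively compact in $\mathcal O$. Thus a priori bounds let us continue the description \eqref{gas} for as long as $t$ stays below $T_\delta$. In both proofs below we show that $c$ or $V^1$ would then change sign.

\subsection{The lifespan at the critical amplitude}
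We prove Theorem \ref{T2}(iii). In view of (ii), we must show that $\limsup T_\delta\le v_*$.

Let $(\alpha_*,v_*,\omega_*)$ be the point in the definition of transversality. There $Y>0$, so $\xi\ne0$. After a rotation, and a change of sign of $\phi$ if needed, $\omega_*=e_1$ and $\xi>0$ near $(\alpha_*,e_1)$. Take $A=\delta^{1/2}$.

We use Lagrangian coordinates $(\tau,y)$ for \eqref{gas}, normalized by $\det\p_yX=c$. The flow preserves this normalization. With $Z=(V,c)$ and $U=(X,Z)$, the equations are
\begin{equation}\label{lag}
\p_\tau X=V,\qquad\p_\tau Z=c\,\mathsf S^i\nabla_iZ,\qquad c\nabla_i=\mathsf a_i^j\p_{y^j}.
\end{equation}
Here $\mathsf a$ is the cofactor matrix of $\p_yX$, so $\p_{y^j}\mathsf a_i^j=0$. The $\mathsf S^i$ are constant symmetric matrices, and $\mathsf S^i\nu_i$ has operator norm $|\nu|$. The right sides of \eqref{lag} are polynomials in $U$ and $\p_yU$.

\subsubsection{The limit flow}
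On bounded sets with $\tau\ge1$ we have
\[
s=2\zeta-|X'|^2/\tau+O(\delta),\qquad v=\tau+O(\delta),\qquad\omega=e_1+O(\delta^{1/2}),
\]
with all derivatives. By Proposition \ref{P-I}, for $1<\tau<v_*$ the membranes converge in $C^k_{\rm loc}$ to the hypersurface $2X^1=\bar\Phi(2\zeta-|X'|^2/\tau,\tau,e_1)$. Near $\alpha_*$, \eqref{param} gives for this hypersurface
\[
\bar V^1=\frac{\tau^m(Y+\xi R)}{2\xi},\qquad\bar V'=\frac{X'}\tau,\qquad\bar c=\frac{\tau^m(Y-\xi R)}{2\xi}.
\]
By \eqref{param} and \eqref{param2}, $y^1=2\int_0^\alpha\xi^2-\tau^n/n$ and $y'=X'/\tau$ are Lagrangian coordinates, with
\[
\p_y\bar X=\operatorname{diag}(\tau^{1-n}\bar c,\tau,\dots,\tau).
\]
Let $P_*=(v_*,y_*)$ be the point with $\alpha=\alpha_*$ and $y'=0$. By Lemma \ref{L-red}, $\bar U$ is $C^{k-1}$ near $P_*$, up to $\tau=v_*$.

Exactly one of $\bar c$ and $\bar V^1$ vanishes at $P_*$. Let $\mathfrak f$ denote that component of $Z$. Since $\bar{\mathfrak f}\ge0$ for $\tau\le v_*$, transversality gives
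\[
\p_y\bar{\mathfrak f}(P_*)=0,\qquad\p_\tau\bar{\mathfrak f}(P_*)=-\gamma<0 .
\]
If $\mathfrak f=c$, then $\bar{\mathsf a}(P_*)=v_*^{n-1}e_1\otimes e_1$. The only nonzero entry of $\bar c\nabla\bar Z$ at $P_*$ is then $\bar c\nabla_1\bar V^1=-\gamma$, and the only nonzero entry of $\p_\tau\bar Z$ is $\p_\tau\bar c=-\gamma$.

\subsubsection{The bootstrap assumption}
Put $l=n+12$, so that $2l\le k-1$, and put $\Lambda_0=|\bar{\mathsf a}(P_*)|+1$. Choose $\varepsilon>0$ so small that, for a solution of \eqref{lag}, the bounds
\begin{equation}\label{boot}
|\p_y^\beta U-\p_y^\beta\bar U(P_*)|\le\varepsilon,\qquad|\beta|\le l+1,
\end{equation}
imply
\begin{equation}\label{cons}
|\mathsf a|\le\Lambda_0,\qquad\p_\tau\mathfrak f+\Lambda_0|\p_y\mathfrak f|\le-\gamma/2 .
\end{equation}
We require them also to imply $|c\nabla Z|,|\p_\tau Z|\le2\gamma$ if $\mathfrak f=c$, and $c\ge\bar c(P_*)/2$ if $\mathfrak f=V^1$. Fix a small $r_0$ such that $\bar U$ satisfies \eqref{boot} with $\varepsilon/4$ for $|y-y_*|\le r_0$ and $0\le v_*-\tau\le r_0$.

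Let $0<\mu_0\ll r_0$ and $\tau_0=v_*-\mu_0$. On the slice $\tau=\tau_0$ of the actual membrane, choose labels with $y'=X'/\tau_0$ and $\p y^1/\p X^1=\tau_0^{n-1}/c$. Normalize them to agree with the limit labels on a hyperplane $X^1={\rm const}$. Then $U(\tau_0)\to\bar U(\tau_0)$ in $C^{2l}$ on the ball $|y-y_*|\le r_0$. So for small $\delta$, at time $\tau_0$, \eqref{boot} holds with $\varepsilon/2$, and
\[
\|U(\tau_0)\|_{H^{2l}}\le C,\qquad0<\mathfrak f(\tau_0,y_*)\le3\gamma\mu_0 .
\]

Suppose that $T_\delta>v_*+7\mu_0$. We claim that the flow is defined and satisfies \eqref{boot} on
\[
\mathcal K=\{\tau_0\le\tau\le\tau_1,\ |y-y_*|\le r_0-\Lambda_0(\tau-\tau_0)\}
\]
for every $\tau_1\le\tau_0+7\mu_0$. By \eqref{cons}, $\mathfrak f(\cdot,y_*)$ then changes sign, which is impossible. As $\mu_0$ is arbitrarily small, the claim proves the theorem.

Along the flow, $\p_\tau\zeta=(c^2+|V|^2)/2$. So under \eqref{boot}, $\zeta$ is bounded and $t=\tau+2\delta\zeta\le v_*+7\mu_0$. It therefore suffices to assume \eqref{boot} on $\mathcal K$ and improve it. The constants below do not depend on $\mu_0,\delta,\tau_1$. Norms are taken over the time slices of $\mathcal K$.

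\subsubsection{The top order estimate}
Let $\mu=\tau_1-\tau$. We first show that
\begin{equation}\label{sing}
|\nabla Z|\le4/\mu,\qquad|\p_\tau Z|/c\le4/\mu\qquad\text{on }\mathcal K .
\end{equation}
If $\mathfrak f=V^1$, this holds for small $\mu_0$ because $c$ is bounded below. If $\mathfrak f=c$, join a given point of $\mathcal K$ to the top face by a path in $\mathcal K$ with $|dy/d\tau|\le\Lambda_0$. Since $c>0$ on the top face, \eqref{cons} gives $c\ge\gamma\mu/2$, and \eqref{sing} follows.

For $1\le|\beta|\le2l$ put $\Xi=\p_y^\beta X$ and $\dot Z=(\dot V,\dot c)=\p_y^\beta Z-\Xi^j\nabla_jZ$. Differentiating $\det\p_yX=c$ and \eqref{lag} gives
\begin{align*}
c\dv\Xi&=\p_y^\beta c+\mathcal R_1,\\
\p_\tau\p_y^\beta Z&=c\,\mathsf S^i\big(\nabla_i\p_y^\beta Z+\dv\Xi\,\nabla_iZ-\nabla_i\Xi^j\nabla_jZ\big)+\mathcal R_2 .
\end{align*}
The remainders are sums of products of $y$-derivatives of orders between $1$ and $|\beta|$, with at most one factor of order above $l+1$. Hence $\|\mathcal R_1\|_{L^2}\le C\|\p_yX\|_{H^{2l-1}}$ and $\|\mathcal R_2\|_{L^2}\le C\|\p_yU\|_{H^{2l-1}}$. Using $[\p_\tau,\nabla_j]=-\nabla_jV^i\nabla_i$, we obtain
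\begin{equation}\label{good}
\begin{split}
\p_\tau\dot Z&=c\,\mathsf S^i\nabla_i\dot Z+(\dot c+\mathcal R_1)\,\p_\tau Z/c-\dot V^j\nabla_jZ+\mathcal R_2,\\
\p_\tau\Xi&=\dot V+\Xi^j\nabla_jV .
\end{split}
\end{equation}

Let $\mathcal E=\sum_\beta(\|\dot Z\|_{L^2}+\mu^{-1}\|\Xi\|_{L^2})$. By \eqref{sing}, $\|\p_yX\|_{H^{2l-1}}\le C\mu\mathcal E$ and $\|\p_yU\|_{H^{2l-1}}\le C\mathcal E$. In the $L^2$ estimate for $\dot Z$, the principal term gives only a lateral boundary term, because $\p_{y^j}\mathsf a_i^j=0$. The shrinking of the slices absorbs it, because $|\mathsf a|\le\Lambda_0$. Thus \eqref{sing} and \eqref{good} give
\[
\frac d{d\tau}\|\dot Z\|_{L^2}\le\frac8\mu\|\dot Z\|_{L^2}+C\mathcal E,\qquad
\frac d{d\tau}\frac{\|\Xi\|_{L^2}}\mu\le\frac{\|\dot Z\|_{L^2}}\mu+\frac{5\|\Xi\|_{L^2}}{\mu^2}.
\]
So $\mathcal E'\le(9/\mu+C)\mathcal E$. Since $\mathcal E(\tau_0)\le C/\mu(\tau_0)$, we conclude that $\|U\|_{H^{2l}}\le C\mu^{-9}$.

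\subsubsection{Descent}
By \eqref{lag} and \eqref{boot}, $\|\p_\tau U\|_{H^j}\le C\|U\|_{H^{j+1}}$ for $j<2l$. Ten integrations in time give $\|U\|_{H^{2l-10}}\le C$. As $2l-10=l+2+n$, $U$ is bounded in $C^{l+2}$. Then $\p_\tau U$ is bounded in $C^{l+1}$, and \eqref{boot} holds with $\varepsilon/2+C\mu_0$. For small $\mu_0$ this is less than $\varepsilon$, and Theorem \ref{T2} is proved. \qed

\subsection{Breakdown above the critical amplitude}
We prove Theorem \ref{T3}. Put $\lambda=A\delta^{-1/2}$, so that $\lambda$ is large and $A$ is small. Constants depend only on $M$ and $n$.

The function $\mathcal G=f_s^2/(1+Q)$ vanishes at $s=0$ and is at least $C^{-1}$ somewhere. So $\p_s\mathcal G\ge C^{-1}$ at some point $(s_0,\omega_0)$. As $|\p_s\mathcal G|\le C|f_s|$, we also have $|f_s|\ge C^{-1}$ there. In particular $s_0$ stays away from $0$ and $1$. We may assume that $\omega_0=e_1$ and $f_s(s_0,e_1)>0$.

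In this subsection $y=(X^1,X'/\tau)$. Let $y_0$ correspond to $(s_0,e_1)$ on $\{t=1\}$. A ball $|y-y_0|\le r_0$ of fixed radius parametrizes a piece of the initial membrane, on which $\omega=e_1+O(A)$ and $\tau=1+O(A^2)$. On this piece, with errors measured in $C^{N-1}$ with respect to $y$,
\[
A(\p_t\phi-\p_1\phi)=\tfrac12\lambda^2(1+\omega_1)f_s+O(A^2),\qquad-\nabla_{x'}\phi=\lambda^2f_sX'/r+O(A).
\]
Also $r(1+\omega_1)/2=\tau-\delta s$. So \eqref{Vc} gives $V'=y'+O(A\lambda^{-2})$ and $c=\lambda^{-2}(\mathcal G^{-1/2}+O(A))$. Define
\[
(w^0,\mathbf w)=\lambda^2\tau^{1-n}\big(c,\ V-(0,y')\big),\qquad\mathbf w=(w^1,\dots,w^n).
\]
The initial values of these functions are bounded in $C^{N-1}$, and they satisfy
\begin{equation}\label{sign}
w^1_{\rm in}>0,\qquad w^0_{\rm in}\,\p_{y^1}w^0_{\rm in}\le-\gamma\quad\text{at }y_0,
\end{equation}
with a constant $\gamma>0$.

In the coordinates $(\tau,y)$ we have $\nabla=(\p_{y^1},\tau^{-1}\p_{y'})$, and \eqref{gas} becomes
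\begin{equation}\label{comov}
\begin{split}
\p_\tau w^0&=\lambda^{-2}\tau^{n-1}\big(w^0\dv\mathbf w-\mathbf w\cdot\nabla w^0\big),\\
\p_\tau\mathbf w+\tau^{-1}\operatorname{diag}(n-1,n,\dots,n)\,\mathbf w&=\lambda^{-2}\tau^{n-1}\big(w^0\nabla w^0-\mathbf w\cdot\nabla\mathbf w\big).
\end{split}
\end{equation}
This system is symmetric hyperbolic. The initial piece is uniformly spacelike for it, since the speeds there are $O(\lambda^{-2})$. The standard local $H^{n+3}$ estimate therefore gives a uniform bound up to $\tau=2$.

For $\tau\ge2$ use the time $\theta=\lambda^{-2}\tau^n$. The right sides then have bounded coefficients. The linear term commutes with $\p_y$ and has a favourable sign. So the same estimate bounds $(w^0,\mathbf w)$ in $H^{n+3}\subset C^2$ on the balls $|y-y_0|\le r_0-C\theta$, for $\theta\le\theta_0$. Here $\theta_0>0$ does not depend on $\lambda$ or $A$. At fixed $y$,
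\[
2\p_\tau\zeta=c^2-|V-(0,y')|^2+|y'|^2=O(1).
\]
Thus $t\le C\tau$, and these bounds hold as long as $C\tau<T_\delta$.

Integrating \eqref{comov} in $\tau$ now gives
\[
\|w^0-w^0_{\rm in}\|_{C^1}\le C\theta,\qquad\|\mathbf w\|_{C^1}\le C(\tau^{1-n}+\theta).
\]
Decrease $\theta_0$ if necessary. At $y=y_0$, \eqref{sign} and \eqref{comov} then yield
\[
\p_\tau(\tau^{n-1}w^1)\le\lambda^{-2}\big(C-\tfrac\gamma2\tau^{2n-2}\big),\qquad\text{so}\qquad
\tau^{n-1}w^1\le C-\frac{\gamma\,\tau^{2n-1}}{2(2n-1)\lambda^2}.
\]
The right side is negative at $\tau=C_1\lambda^{2/(2n-1)}$ for a suitable constant $C_1$. At that time $\theta=C_1^n\lambda^{-(2n-2)/(2n-1)}$, which is less than $\theta_0$ for large $\lambda$. Since $V^1$ cannot change sign, $T_\delta\le CC_1\lambda^{2/(2n-1)}$. \qed

\appendix
\section{Existence of initial data}\label{S-data}

We take the Cauchy data of accurate approximate solutions. For $\phi=\delta^{1/2}\Phi$ put
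\[
\mathcal P_\delta(\Phi)=\delta^{1/2}\big[(1+Q)\Box\phi-\tfrac12\p^\mu\phi\,\p_\mu Q\big].
\]
This is a polynomial in the $(s,v,\omega)$-derivatives of $\Phi$, with coefficients smooth in $(\delta,\delta s,v)$. The equation $\mathcal P_0(\Phi)=0$ is \eqref{red}. In the coordinates $(s,t,\omega)$, the coefficient of $\p_t^2\Phi$ is
\begin{equation}\label{gtt}
-\mathfrak g=-\delta(1+|\nabla_x\phi|^2).
\end{equation}
On $\{t=1\}$, the derivatives of $\Phi$ of order at most $N$ are therefore polynomials in $1/\mathfrak g$, in the derivatives of the Cauchy data, and in the derivatives of $\mathcal P_\delta(\Phi)$. Since $\mathfrak g\ge\delta$, we obtain the following.

\begin{lemma}\label{L-jet}
Let $\tilde\Phi$ be bounded in every $C^l$ in the variables $(s,v,\omega)$, with $1+Q>0$. Suppose that $\mathcal P_\delta(\tilde\Phi)$ and its derivatives are $O(\delta^J)$ on the shell. Then on the shell, the derivatives of order at most $N$ of the solution with the same Cauchy data differ from those of $\tilde\Phi$ by $O(\delta^{J-C(N)})$.
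\end{lemma}

\subsection{Subcritical pulses}

\begin{proposition}
Let $\kappa>1/2$ and $f\in C_c^\infty((0,1)\times\Sp)$. For small $\delta$ there is a pulse of amplitude $C\delta^\kappa$ with $\phi=\delta^\kappa(f+o(1))$ in the shell.
\end{proposition}

\begin{proof}
For $w=r^m\Phi$ the equation is $\p_s\p_vw=\mathcal Q(w)$. The linear terms of $\mathcal Q$ have a factor $\delta$. The other terms are cubic, and each has a factor $\delta$, $w_s$ or $w_{ss}$. Put $\lambda=\delta^{\kappa-1/2}$ and define
\[
w_0=\lambda f,\qquad w_{j+1}=\lambda f+\int_0^s\int_1^v\mathcal Q(w_j),\qquad0\le s\le1,\quad|v-1|\le\tfrac12 .
\]
By induction on $j$, in every $C^l$ we have $w_{j+1}-w_j=O(\lambda(\delta+\lambda^2)^{j+1})$, and $\p_s^iw_j=O(\lambda\delta^i)$ near $s=1$. For large $j$, the first bound and Lemma \ref{L-jet} give \eqref{data-a}. By the second bound and Borel's lemma, the Cauchy data extend smoothly to $r\le1-2\delta$ with $C^N$ norm $O(\delta^\kappa)$. This gives \eqref{data-b}.
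\end{proof}

\subsection{Critical families supported in the shell}
System \eqref{lin}, the formulas \eqref{param} and the number $v_*$ are invariant under increasing changes of variable $\alpha\mapsto\tilde\alpha(\alpha,\omega)$, if $\xi$ and $Y$ are transformed as half densities. The normalization \eqref{lin-data} is the one in which $\alpha=s$ at $v=1$. It is convenient to drop it here.

Fix $\alpha_1<1$ and $\xi\in C_c^\infty((0,\alpha_1)\times\Sp)$, with $\xi\ne0$ on $I\times\Sp$ for some interval $I$. Call $(Y_0,R_0)$ \emph{compatible} if the following two conditions hold.
\begin{itemize}
\item It is the trace on $\{v=1\}$ of smooth functions which solve \eqref{lin} to infinite order at $v=1$, and which equal $(1,0)$ for $\alpha\notin(0,\alpha_1)$.
\item $Y_0>|\xi R_0|$, $\int_0^{\alpha_1}(Y_0^2-\xi^2R_0^2)\,d\alpha<1$ and $\int_0^{\alpha_1}\xi(Y_0-\xi R_0)\,d\alpha=0$.
\end{itemize}
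The first condition imposes no restriction where $\xi\ne0$, because there $\{v=1\}$ is noncharacteristic.

\begin{proposition}\label{P-data}
\begin{enumerate}
\item[(a)] Every compatible pair comes from a critical family supported in the shell. The family is defined for all small $\delta$, and its rescaled data are bounded in every $C^l$.
\item[(b)] If $\int\xi\,d\alpha=0$ for all $\omega$, there are compatible pairs arbitrarily close to $(1,0)$ in the supremum norm.
\item[(c)] Among compatible pairs with $v_*<\infty$, the transversal ones are dense in $C^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the computation in Lemma \ref{L-hod}, \eqref{param} defines near $v=1$ a function $\Phi_0$ which solves \eqref{red} to infinite order at $v=1$. For $\alpha\ge\alpha_1$ it vanishes to infinite order at $v=1$, by compatibility and \eqref{param2}. After a cutoff we may assume that it is supported in $0\le s\le1$.

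We seek $\tilde\Phi=\sum_{j<J}\delta^j\Phi_j$ with the same support. This requires solving successively, to infinite order at $v=1$, equations $\mathcal L\Phi_j=F_j$. Here $\mathcal L$ is the linearization of $\mathcal P_0$ at $\Phi_0$, divided by $W^2$, and $F_j$ is supported in $0\le s\le1$. The operator $\mathcal L$ has no angular derivatives. Its principal symbol is
\[
\eta^{-1}-W^{-2}\,d\Phi_0^\sharp\otimes d\Phi_0^\sharp,\qquad\eta=-4\,ds\,dv .
\]
Multiply the second term of the symbol, the lower order terms and $F_j$ by a cutoff in $v$, with values in $[0,1]$ and equal to one near $v=1$. The new operator is uniformly hyperbolic on the plane, and $ds$, $dv$ are causal for it. So its retarded solution vanishes for $s\le0$, and its advanced solution vanishes for $s\ge1$.

Glue these two solutions with a cutoff in $s$ that varies only where $\p_s\Phi_0\ne0$. The error is supported where $\{v=1\}$ is noncharacteristic for $\mathcal L$, so Borel's lemma removes it to infinite order. This defines $\Phi_j$. On the shell we have $|v-1|\le\delta$, and hence $\mathcal P_\delta(\tilde\Phi)=O(\delta^J)$. Now apply Lemma \ref{L-jet} with $J$ large.

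(b) Multiply the right sides of \eqref{lin} by a cutoff $\chi(v)$ which is supported in $|v-1|\le\varepsilon$ and equals one near $v=1$. This linear symmetric hyperbolic system has a smooth solution equal to $(1,0)$ for $\alpha\le0$ or $v\le1-\varepsilon$. It has another one equal to $(1,0)$ for $\alpha\ge\alpha_1$ or $v\ge1+\varepsilon$.

Along a characteristic of the second family, $\int\chi\xi^2d\alpha\le C\varepsilon$, and so $\int\chi|\xi|\,d\alpha\le C\varepsilon^{1/2}$. Hence both solutions equal $(1,0)+O(\varepsilon^{1/2})$. Glue their traces in $I$. Then add to $Y_0$ a function of size $O(\varepsilon^{1/2})$, supported in $I$, to arrange that $\int\xi(Y_0-\xi R_0)\,d\alpha=0$.

(c) For a compatible pair, the solution of \eqref{lin} is smooth. Indeed, after subtracting the formal solution, it is the retarded solution with a smooth source supported in $\{\alpha\ge0,\ v\ge1\}$.

Compatibility is preserved on adding a small multiple of $(h,0)$, where $h\in C_c^\infty(\{\xi\ne0\})$ and $\int\xi h\,d\alpha=0$. By Gr\"onwall's inequality, the solution with data $(h,0)$ satisfies
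\[
|Y-h|+|H|\le C\sup_\omega\int|h|\,d\alpha .
\]
Given a point $(\alpha,v,\omega)$ with $\xi\ne0$, take for $h$ a narrow bump of height one at $(\alpha,\omega)$, corrected by a small function supported in $I$. The resulting solution has $Y\pm\xi R>0$ at that point. Subtracting a small multiple of such a solution, we may assume that $Y<|\xi R|$ somewhere.

By Lemma \ref{L-lin}(a), for all nearby pairs the zeros of $Y-|\xi R|$ on $\{v=v_*\}$ lie in a fixed compact subset of $\{\xi\ne0,\ v>1\}$. Finitely many functions $h$ serve for all points of this set. By the parametric form of Sard's theorem, after adding almost any small linear combination of them, $0$ is a regular value of $Y\pm\xi R$ near this set. At a zero on $\{v=v_*\}$ the derivatives in $\alpha$ and $\omega$ vanish, so the derivative in $v$ does not.
\end{proof}

\subsection{Global solutions of large energy}
In the shell, $dx=2\delta r^{n-1}ds\,d\omega$ and $4\delta|\nabla_x\phi|^2\to(\p_sf_0)^2$. The inner ball contributes $O(\delta)$ to the energy. This proves \eqref{energy}.

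Fix a nonzero $\chi\in C_c^\infty(0,1)$ and let $\xi=\nu^{-1}\p_\alpha(\chi(\alpha)\sin\nu\alpha)$. As $\nu\to\infty$, $\xi$ stays bounded, $\int_0^\alpha\xi\to0$ uniformly, and $\int\xi^2\to\frac12\int\chi^2$. Fix a large $\nu$. Lemma \ref{L-lin}(b) and Proposition \ref{P-data}(a), (b) then give a critical family with $v_*=\infty$. Since $\chi$ is arbitrary, its energy is as large as we please.

\subsection{Optimality in Theorem \ref{T1}}
Take a radial family from Proposition \ref{P-data}, and choose compact intervals $I_\pm\subset(0,1)$ on which $\pm\p_sf_0>0$. Choose a nonzero $g\in C_c^\infty(0,1)$ such that $g'$ is supported in the interior of $I_+\cup I_-$, with $\pm g'\ge0$ on $I_\pm$. Let $\chi(s)\in[0,1]$ be smooth, vanish on the support of $g'$, and equal one outside $I_+\cup I_-$. Replace the data $(\phi,L\phi)$ by
\[
\big(\phi+\lambda\delta^{1/2}g(s),\ \chi(s)L\phi\big),\qquad\lambda\ge1 .
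\]

Outside $I_+\cup I_-$, the data change locally by a constant. On $I_+\cup I_-$, the coefficient $\mathfrak g$ in \eqref{gtt} is bounded below uniformly in $\delta$. So \eqref{data} holds with amplitude $M(\lambda)\delta^{1/2}$. The new value of $Q$ does not depend on $\lambda$, and $1+Q\to1-\chi f_1\p_sf_0>0$ as $\delta\to0$.

For all large $\lambda$, the hypotheses of Theorem \ref{T3} therefore hold with $A=\lambda\delta^{1/2}$ and a constant independent of $\lambda$. Fix one such $\lambda\ge\Lambda$. Then $T_\delta\le\Lambda\lambda^{2/(2n-1)}$ for all small $\delta$. This completes the proof of Theorem \ref{T1}. It also shows that the case $v_*<\infty$ of Theorem \ref{T2} occurs. \qed

\end{document}
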